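# A short proof, and a correction, of the Fetecau–Park symmetry theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fetecau and Park state that an aggregation equilibrium supported on a ball of hyperbolic space is radial and monotone whenever the Laplacian $F$ of the attraction is monotone. We give a short proof for every nonincreasing $F$, by showing that one operator norm never equals $1$. For increasing $F$ the statement is false. We give counterexamples to both conclusions and prove a corrected version. We also give a short proof of their existence theorem for compactly supported minimizers.

## 1. Results and earlier work

Let $n\ge2$ and let
$$\mathbb H^n=\{x\in\mathbb R^{n+1}:x_0^2-x_1^2-\dots-x_n^2=1,\ x_0>0\},\qquad \cosh d(x,y)=x_0y_0-\sum_{i\ge1}x_iy_i .$$
Write $f*u(x)=\int f(d(x,y))u(y)\,dy$, and let $B=B_R(v)$ be an open geodesic ball.

As in [FP], let $K=G+A$, where $G$ is the Green's function of $-\Delta$ and $\Delta_xA(d(x,y))=F(d(x,y))$ is locally integrable. An *equilibrium on $B$* is a bounded probability density $\rho$ with support $\overline B$ such that $K*\rho$ is constant on $B$. Taking the Laplacian gives
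$$\rho=F*\rho\quad\text{on }B. \tag{1}$$
This is the meaning of "supported in $B$" in [FP], where (1) is used on all of $B$. If smaller supports were allowed, any off-centre equilibrium would be a trivial counterexample.

The main theorem of [FP], Theorem 3.3, asserts:

* **(i)** if $F$ is decreasing, then $\rho$ is radial and decreasing about $v$;
* **(ii)** if $F$ is increasing, then $\rho$ is radial and increasing about $v$.

We prove (i) at full strength. The function $F$ may change sign, jump, be constant on intervals, and be unbounded at $0$.

**Theorem 1.** *If $F$ is nonincreasing, every equilibrium on $B$ is a nonincreasing function of $d(v,\cdot)$.*

Assertion (ii) cannot be proved, because it is false.

**Theorem 2.**

* **(a)** *If $F$ is nondecreasing and $F\ge0$, every equilibrium on $B$ is radial. If $F$ is also convex, the equilibrium is radially nondecreasing.*
* **(b)** *For every $n$ and $R$, some positive, analytic, strictly increasing $F$ has a radial equilibrium on $B$ that is not monotone.*
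* **(c)** *On $\mathbb H^2$, some strictly increasing, sign-changing $F$ has a non-radial equilibrium on a ball.*

The other general theorem of [FP], Theorem 4.1, is contained in the next statement. Put $I(\mu,\nu)=\iint K(d(x,y))\,d\mu(x)\,d\nu(y)$ and $I(\mu)=I(\mu,\mu)$.

**Theorem 3.** *Let $K:[0,\infty)\to\mathbb R\cup\{\infty\}$ be any lower semicontinuous function that is bounded below. Suppose that $I(\mu)<\liminf_{t\to\infty}K(t)$ for some probability measure $\mu$ on $\mathbb H^n$. Then $I$ has a minimizer among probability measures, and the supports of all minimizers have uniformly bounded diameter.*

**Earlier proofs.** The only proof of (i) that I know is the one in [FP]. It adapts the moving plane argument of Fetecau and Huang [FH] for Euclidean power laws, which goes back to [GNN, CLO]. One starts the plane, takes a maximal position, and proves a strict inequality there. One then shows that the set where the comparison fails has small measure for nearby planes, and removes that set by an absorption estimate. The strict inequality, as argued there, needs $F$ to be strictly decreasing. Case (ii) is only said to be similar.

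Jarohs and Weth [JW] give a streamlined moving plane method for other nonlocal operators. It also uses a small-volume maximum principle, a strong maximum principle, and strict monotonicity of the kernel near $0$.

The existence theorem in [FP] follows Cañizo, Carrillo and Patacchini [CCP] and assumes that $K$ is eventually strictly increasing. In $\mathbb R^n$, Shu [S] removed this assumption by improving their bound on gaps in the support.

**What is new.** The proof of Theorem 1 keeps the reflection identity of [CLO] and uses the classical link between principal eigenvalues and maximum principles (see [BNV]). The new point is that, because (1) is linear, one pairing with an eigenfunction shows that the reflected operator never has norm $1$. The intermediate value theorem and a geometric series then finish the proof. There is no maximal plane, exceptional set or absorption estimate, and the calculus of hyperbolic translations developed in [FP] is not needed.

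As far as I know, the counterexamples in Theorem 2 are new. The proof of Theorem 3 follows the plan of [CCP, S], and its diameter bound uses no geometry beyond the triangle inequality. No lemma from these papers is used below.

## 2. Proof of Theorem 1

Let $H=\{x_1>0\}$, and let $\bar x$ be $x$ with the sign of $x_1$ reversed. Then
$$\cosh d(x,\bar y)=\cosh d(x,y)+2x_1y_1. \tag{2}$$
Hence the symmetric kernel
$$k(x,y)=F(d(x,y))-F(d(x,\bar y))$$
is nonnegative on $H\times H$. For $p\in H$ let $C_p=H\cap B_R(\bar p)$, which lies in $B_R(p)$ by (2). Let $S_p$ be the self-adjoint operator on $L^2(H)$ with kernel $k\,1_{C_p\times C_p}$.

The operator $S_p$ is compact and depends norm-continuously on $p$, and $F*\rho$ is continuous. For continuous bounded $F$ this follows from dominated convergence, using the Hilbert–Schmidt norm. In general, approximate $F(d(v,\cdot))$ in $L^1(B_{2R}(v))$ by continuous bounded radial functions. Then $F*\rho$ is approximated uniformly on $\overline B$, and by Schur's test $S_p$ is approximated in norm, uniformly in $p$.

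**Step 1: reflection.** Move the equilibrium by any isometry that takes its centre to $p\in H$, and still call it $\rho$. For $x\in C_p$ put $w(x)=\rho(x)-\rho(\bar x)$. Equation (1) holds at both $x$ and $\bar x$, and $\rho(\bar y)=0$ for almost every $y\in H\setminus C_p$. Subtracting gives $w(x)=\int_Hk(x,y)(\rho(y)-\rho(\bar y))\,dy$, that is,
$$w=S_pw+g\ \text{ on }C_p,\qquad g(x)=\int_{H\setminus C_p}k(x,y)\rho(y)\,dy\ \ge0. \tag{3}$$
Extend $w$ and $g$ by zero outside $C_p$.

**Step 2: $\|S_p\|\ne1$.** Suppose $\|S_p\|=1$. Since $S_p$ is compact and $|\langle S_pf,f\rangle|\le\langle S_p|f|,|f|\rangle$, there is a nonzero $f\ge0$ with $S_pf=f$. Pairing (3) with $f$ gives
$$\langle g,f\rangle=0. \tag{4}$$
If $F$ is strictly decreasing, then $k>0$. Since $\rho$ has mass in $H\setminus C_p$, we get $g>0$ on $C_p$, which contradicts (4). The non-strict case is treated after Step 3.

**Step 3: conclusion.** The continuous function $p\mapsto\|S_p\|$ on the connected set $H$ omits the value $1$. It vanishes when $p$ is far from $\partial H$, since $C_p$ is then empty. So $\|S_p\|<1$ for all $p\in H$, and (3) gives
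$$w=\sum_{j\ge0}S_p^{\,j}g\ \ge0 .$$
By continuity, $w\ge0$ at every point of $C_p$.

Now let $x,y\in B$ with $d(v,x)<d(v,y)$. Apply an isometry that takes their perpendicular bisector to $\partial H$ and $x$ into $H$. Then $y=\bar x$, the centre $p$ lies in $H$, and $x\in C_p$. Hence $\rho(x)\ge\rho(y)$. By continuity this also holds when $d(v,x)=d(v,y)$, which proves the theorem.

**Step 2 without strictness.** Let $Z\subset\overline{C_p}$ be the support of the measure $f\,dx$, and let $U$ be the interior of $\{k>0\}$ in $H\times H$. Since $F$ is monotone, $k$ is continuous almost everywhere. As $\langle S_pf,f\rangle>0$, the set $U\cap(Z\times Z)$ is nonempty.

*If $(x,y)\in U\cap(Z\times Z)$, then $x$ and $y$ are interior points of $Z$.* Indeed, $h(z)=\int k(z,\cdot)f$ is positive for $z$ near $x$, while (4) says that $\int_{H\setminus C_p}h\rho=0$. If $x\notin C_p$, then $d(x,\bar p)=R>d(x,p)$. Every neighbourhood of $x$ then contains a nonempty open subset of $(H\cap B_R(p))\setminus C_p$. Such a set has positive $\rho$-mass, a contradiction. So $x\in C_p$, and $f=h>0$ almost everywhere near $x$. The same argument applies to $y$.

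Let $\tau_t$ be the isometry that replaces $(x_0,x_1)$ by
$$(x_0\cosh t+x_1\sinh t,\ x_1\cosh t+x_0\sinh t).$$
For $t\ge0$ it increases $x_1$ on $H$, so by (2) it maps pairs in $U$ to pairs in $U$. Take $(x,y)\in U\cap(Z\times Z)$. Since $Z$ is compact, there is a largest $t\ge0$ with $\tau_tx,\tau_ty\in Z$. Both points are interior to $Z$, which contradicts the maximality of $t$. ∎

## 3. The increasing case: proof of Theorem 2

For increasing $F$ the kernel $k$ is nonpositive, so the reflection comparison breaks down. The present section is needed only to correct (ii).

In the examples we prescribe $F$ and define $A$ by
$$A(0)=0,\qquad A'(t)=\sinh^{1-n}t\int_0^tF(s)\sinh^{n-1}s\,ds .$$
For nondecreasing $F$, the condition $F\ge0$ thus says exactly that $A$ is attractive at all distances. By the maximum principle, a radial harmonic function on $B$ is constant. This gives a converse to (1):

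> **(R)** If $u$ is bounded and radial, vanishes outside $B$, and satisfies $u=F*u$ on $B$, then $K*u$ is constant on $B$.

We write radial functions as functions of $r=d(v,\cdot)$.

### Proof of (a)

This is a Perron–Frobenius argument; compare [FH]. It uses only (1) and the fact that $\rho\ge0$ has support $\overline B$. We regard solutions of (1) as continuous functions on $\overline B$.

Let $r_0=\inf\{t:F(t)>0\}$. Then $r_0\le R$, since otherwise $\rho=F*\rho$ would vanish near $v$.

Any nonzero solution $f\ge0$ of (1) is positive on $\overline B\setminus\{v\}$. To see this, note that $f(y)>0$ and $d(x,y)>r_0$ imply $f(x)>0$. Some such pair exists because $f\neq0$. Taking $x$ farthest from $y$, we find $x\in\partial B$ with $f(x)>0$. Every point other than $v$ of the closed half-ball opposite $x$ is at distance greater than $R$ from $x$, so $f>0$ there. Repeating this with the antipode of $x$ covers the other half.

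Let $Q$ be a rotation about $v$, and put $w=\rho-\rho\circ Q$. Then $w=F*w$, so $w^\pm\le F*w^\pm$ on $B$. By (1), the two sides have the same integral against $\rho$, so they are equal. Thus $w^+$ and $w^-$ both solve (1), and by the preceding paragraph one of them vanishes. Since $\int w=0$, we get $w=0$. So $\rho$ is radial.

If $F$ is also convex, then $F(d(\cdot,y))$ is convex along geodesics, because $d(\cdot,y)$ is. So $\rho$ is even and convex on each diameter, hence nondecreasing in $r$. ∎

### Proof of (b)

Take
$$F(t)=c\left[(\cosh t-\cosh R)^3+\cosh^3R\right],\qquad c>0 .$$
Then $F>0$, $F'(R)=0$, and $F'(t)>0$ for all other $t>0$. The kernel $F(d(x,y))$ is smooth.

Choose $c$ so that $u\mapsto F*u$ has norm $1$ on $L^2(B)$. As in Step 2, equation (1) has a solution $\rho\ge0$ of mass $1$. It is smooth and positive on $\overline B$. It is radial by the proof of (a), and it is an equilibrium by (R).

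When $x\in\partial B$ moves radially outward, $d(x,y)$ has positive derivative for every $y\in B$. So (1) gives $\rho'(R)>0$. On the other hand, Green's formula and $F'(R)=0$ give
$$\Delta\rho(v)=\int_B(\Delta F)\,\rho=-\int_BF'\rho' .$$
If $\rho$ were nondecreasing, the right side would be negative. But $v$ would be a minimum of $\rho$, so $\Delta\rho(v)\ge0$. Hence $\rho'$ takes both signs. ∎

### Proof of (c)

Let $n=2$ and let $\omega$ be large. Let $\varphi,\psi$ be the smooth radial functions with
$$\Delta\varphi=-\omega^2\varphi,\qquad\Delta\psi=\omega^2\psi,\qquad\varphi(0)=\psi(0)=1 .$$
Then $\psi\ge1$. The function $y=\varphi\sqrt{\sinh r}$ solves $y''+(\omega^2-\frac14+\frac1{4\sinh^2r})y=0$. By Sturm comparison, $\varphi$ has two zeros in $[1,2]$. By Rolle's theorem, $\varphi/\psi$ has a critical point $R\in(1,2)$. With $B=B_R(v)$, put
$$\rho_0=\psi1_B,\qquad u=\Big(\varphi-\frac{\varphi(R)}{\psi(R)}\psi\Big)1_B,\qquad N=\int_B\varphi^2 .$$
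We have $u(R)=u'(R)=0$, so $u$ is a nonzero $C^1$ function on $\mathbb H^2$. Green's formula gives $\int_B\varphi\psi=0$. Define
$$F=c-\omega^2G+\frac2N\varphi\quad\text{on }(0,4],$$
with $c$ chosen below, and continue $F$ linearly with slope $1$ beyond $4$. Its singularity at $0$ is logarithmic, hence locally integrable.

*$F$ is strictly increasing.* The function $E=\varphi^2+\varphi'^2/\omega^2$ satisfies
$$E'\le0,\qquad(E\sinh^2r)'=2\varphi^2\sinh r\cosh r .$$
Hence, for $0<t\le4$ and an absolute constant $C$,
$$\omega^{-2}\varphi'(t)^2\sinh^2t\le E(4)\sinh^24\le E(1)\sinh^24\le C^2N .$$
The last inequality comes from integrating the formula for $(E\sinh^2r)'$ over $[0,1]$. Since $G'(t)=-1/(2\pi\sinh t)$, we obtain
$$F'(t)\sinh t\ge\omega^2\Big(\frac1{2\pi}-\frac{2C}{\omega\sqrt N}\Big).$$
As $\omega\to\infty$, the equation for $\varphi(s/\omega)$ tends to Bessel's equation, and $\varphi(s/\omega)\to J_0(s)$. By Fatou's lemma and $\int_0^\infty J_0(s)^2s\,ds=\infty$,
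$$\omega^2N\ge2\pi\int_0^\omega\varphi(s/\omega)^2s\,ds\longrightarrow\infty .$$
So $F'>0$ when $\omega$ is large.

*Both $\rho_0$ and $u$ solve (1).* For radial $f$ of compact support, $\varphi*f$ is a smooth radial solution of the equation defining $\varphi$. It therefore equals $(\int\varphi f)\varphi$. Thus $\varphi*\rho_0=0$ and $\varphi*u=N\varphi$. On $B$ this gives
$$\Delta(F*\rho_0)=\omega^2\rho_0=\Delta\rho_0,\qquad\Delta(F*u)=\omega^2u-2\omega^2\varphi=\Delta u .$$
So $F*\rho_0-\rho_0$ and $F*u-u$ are constant on $B$. Choose $c$ to make the first constant zero. The second is then zero too, because
$$\int\rho_0\,(F*u-u)=\int u\,(F*\rho_0-\rho_0)=0 .$$

*A non-radial equilibrium.* By (R), $K*\rho_0$ and $K*u$ are constant on $B$. Take $v=(1,0,0)$, and let $\tau_t$ be as in Section 2. In polar coordinates,
$$w:=\frac{d}{dt}\Big|_{t=0}u\circ\tau_t=u'(r)\cos\theta .$$
This function is bounded and non-radial, and it vanishes outside $B$. Differentiating $K*(u\circ\tau_t)=(K*u)\circ\tau_t$ gives $K*w=0$ on $B$. For small $\varepsilon\ne0$, the function $\rho_0+\varepsilon w$ is positive on $B$. Divided by its mass, it is a non-radial equilibrium. ∎

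## 4. Proof of Theorem 3

Add a constant so that $K\ge0$. Choose real numbers $a,b$ with
$$\inf I<a<b<\liminf_{t\to\infty}K(t),$$
and choose $r>0$ with $K\ge b$ on $[r,\infty)$. Put $m=1-a/b$ and $D=(2+3/m)r$.

**Claim.** *If $\lambda=I(\mu)\le a$ and $\mu$ minimizes $I$ among probability measures on $\operatorname{supp}\mu$, then $\operatorname{diam}\operatorname{supp}\mu\le D$.*

For a Borel set $E$ with $0<\mu(E)<1$, let $\mu_E$ be the normalized restriction of $\mu$ to $E$. The quadratic polynomial $t\mapsto I(t\mu_E+(1-t)\mu_{E^c})$ on $[0,1]$ has an interior minimum at $t=\mu(E)$. Hence
$$I(\mu_E,\mu)=I(\mu_{E^c},\mu)=\lambda .$$
This has two consequences. First, since $E$ is arbitrary, $K*\mu=\lambda$ holds $\mu$-almost everywhere. Markov's inequality then gives
$$\mu(B_r(x))\ge m\quad\text{for $\mu$-almost every }x. \tag{5}$$
Second, $\lambda=\mu(E)I(\mu_E)+\mu(E^c)I(\mu_E,\mu_{E^c})$ and $I(\mu_E)\ge\lambda$, so
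$$I(\mu_E,\mu_{E^c})\le\lambda<b. \tag{6}$$

Take $o,z\in\operatorname{supp}\mu$ and put $h=d(o,\cdot)$. Let $j\ge0$ be an integer with $(3j+2)r<h(z)$. The shell $\{(3j+1)r\le h\le(3j+2)r\}$ has positive mass, since otherwise $E=\{h<(3j+1)r\}$ would violate (6). By (5), the wider shell $\{3jr<h<(3j+3)r\}$ has mass at least $m$. These wider shells are disjoint, so there are at most $1/m$ such $j$. Thus $h(z)\le D$, which proves the claim.

By weak compactness and lower semicontinuity, $I$ has a minimizer $\mu_L$ among probability measures on $\overline{B_L(v)}$. Moreover $I(\mu_L)\to\inf I$ as $L\to\infty$. Indeed, the normalized restriction of any $\nu$ to $B_L(v)$ has energy at most $I(\nu)/\nu(B_L(v))^2$.

For large $L$ the claim applies to $\mu_L$, so an isometric copy of $\mu_L$ is supported in $\overline{B_D(v)}$. Therefore $I(\mu_D)\le I(\mu_L)\to\inf I$, and $\mu_D$ is a global minimizer. The claim applies to every global minimizer, which gives the uniform bound. ∎
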